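# Boundary Dehn twists on symplectic fillings of Seifert manifolds: arbitrary contact structures and arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno, Lin, Mukherjee and Muñoz-Echániz showed that Seifert actions on a rational homology sphere do not extend homotopy coherently over an indefinite symplectic filling of an invariant contact structure. We prove this for every contact structure and every base genus, and show that the extension fails over an explicit finite skeleton. We obtain new cases of their two conjectures on infinite order, including all hypersurface singularities of geometric genus one. We also show that the reduction used in the literature to pass from non-extension to infinite order is false in general. None of our results uses it.

## 1. Introduction

Let $O$ be a closed oriented 2-orbifold with orbifold Euler characteristic $\chi$. Let the 3-manifold $Y$ be the unit circle bundle of an orbifold line bundle $L\to O$ of degree $-e<0$. Thus $Y$ is a negatively oriented Seifert manifold. If $M$ is a compact connected oriented 4-manifold with $\partial M=Y$, the circle action defines the boundary Dehn twist $\tau_M\in\pi_0\mathrm{Diff}(M,\partial)$. Symplectic fillings are strong fillings.

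### Previous results

The main theorem of [KLMM2, Theorem 1.6] asserts that $\tau_M$ has infinite order if $O$ has genus zero, $M$ fills an $S^1$-invariant contact structure, and $b^+(M)>0$. It is the strongest statement of this kind that I know of; see the survey [Ko]. That paper makes two conjectures.

**Conjecture 1** [KLMM2, 1.7]. The twist $\tau_M$ has infinite order for every $Y$ as above and every filling $M$ with $b^+(M)>0$ of any contact structure on $Y$.

**Conjecture 2** [KLMM2, 1.4]. The monodromy of an isolated hypersurface singularity in $\mathbb C^3$ that is not of type ADE has infinite order in the smooth mapping class group.

An earlier paper [KLMM1] uses a different method. It treats genus zero when $\mathfrak s_\xi$ is the canonical spin$^c$ structure, is self-conjugate, and has reduced Floer homology of rank one. This gives Conjecture 2 for *weighted homogeneous* singularities with $p_g=1$. The papers [Mi, KLMM3, YZ] give mod 2 obstructions to triviality.

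Let $\mathcal G$ be the group of diffeomorphisms of $M$ that agree with a rotation near $Y$. There is a fibration
$$\mathrm{Diff}(M,\partial)\to\mathcal G\to S^1$$
whose connecting map sends a generator of $\pi_1S^1$ to $\tau_M$. Say that a principal circle bundle $P\to B$ **extends over $M$** if its classifying map lifts to $B\mathcal G$. Equivalently, $P\times_{S^1}Y$ is the fibrewise boundary of a smooth $M$-bundle.

Let $P_p\to B(\mathbb Z/p)$ be the bundle defined by $\mathbb Z/p\subset S^1$. An extension of $P_p$ is a homotopy coherent extension of the $\mathbb Z/p$-action on $Y$. The proof in [KLMM2] has two steps.

* **(I)** If $\tau_M^m=1$, then $P_p$ extends over $M$ for all $p$ prime to $m$. This is quoted from [KPT] as [KLMM2, Proposition 6.1].
* **(II)** In genus zero, for a filling with $b^+>0$ of an invariant contact structure, $P_p$ does not extend for large primes $p$.

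### New results

The main result removes both restrictions from (II) and makes it effective.

**Theorem A.** *Let $Y$ be a negatively oriented Seifert manifold of any base genus. Let $M$ be a symplectic filling of any contact structure on $Y$, with $b^+(M)>0$. Then $e\le-\chi$. Put*
$$k=1+\Big\lfloor\frac{-\chi-e}{\min(e,1)}\Big\rfloor,\qquad N=\frac{k(k+1)}2 .$$

1. *No nontrivial circle bundle over $\mathbb{CP}^N$ extends over $M$.*
2. *For every sufficiently large prime $p$, the restriction of $P_p$ to the lens space $S^{2N+1}/(\mathbb Z/p)$ does not extend over $M$. In particular $P_p$ does not extend.*

*The same holds for every smooth $M$ with $b^+(M)>0$ that has a nonzero mod 2 relative Seiberg–Witten invariant.*

**Theorem B.** *Let $Y$ and $M$ be as in Theorem A.*

1. *If $-\chi<\min(2e,\,e+1)$, then $\tau_M$ has infinite order. So Conjecture 1 holds for these $Y$.*
2. *In general, one of the successive obstructions $\tau_0=\tau_M,\tau_1,\dots,\tau_{N-1}$ defined in §5, where $\tau_j\in\pi_{2j}\mathrm{Diff}(M,\partial)$, has infinite order.*

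Part 1 includes the unit tangent bundle of every closed oriented hyperbolic orbifold, of any genus, since there $e=-\chi$.

**Theorem C.** *The monodromy of every isolated hypersurface singularity in $\mathbb C^3$ with $p_g=1$ has infinite order in the smooth mapping class group of the Milnor fibre.*

No weighted homogeneity is assumed. For example, the singularities $x^3+x^2y^3+y^{2l}+z^2$ with $l\ge5$ have $p_g=1$ and are not weighted homogeneous. Their characteristic polynomial $(t+1)(t^6-t^3+1)(t^{2l}+1)$ has simple roots, all different from $1$. By [OP], their monodromies have finite order topologically.

### What is not proved

Combined with (I), Theorem A would give Conjecture 1 in full. I do not claim this, because (I) is false as a general statement.

**Proposition D.** *Every $Y$ as above bounds a smooth manifold $M$ such that $\tau_M^2=1$ but $P_p$ does not extend over $M$ for any large prime $p$.*

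These manifolds are not symplectic fillings, so they do not contradict the statement of [KLMM2, Theorem 1.6]. They do show that its proof establishes only (II). Theorem A strictly strengthens that established result, and it proves Conjecture 1 for every filling for which (I) holds. Outside the range of Theorem B(1), I do not prove unconditionally that $\tau_M$ has infinite order.

### Method

We close up $M$ by a cap with a circle action. Ordinary Floer theory shows that the closed manifold has a nonzero Seiberg–Witten invariant (§2). We then blow up a fixed point (§3). Neck stretching shows that the family invariant is annihilated by two coprime polynomials (§4), and their resultant gives Theorem A (§5). No equivariant Floer homology or equivariant contact invariant is needed.

## 2. An equivariant cap detects every filling

Let $C$ be the minimal resolution of the disc bundle of $L^{-1}$. Then $\partial C=-Y$, and the circle action extends holomorphically over $C$. The manifold $C$ is a star-shaped plumbing. Its central curve $\Sigma$ has the genus $g$ of $O$ and is fixed pointwise. Its arms are chains of spheres of square at most $-2$.

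Let $\Sigma_*\in H_2(C;\mathbb Q)$ be the projection of $[\Sigma]$ orthogonal to the arms. Then $\Sigma_*^2=e$, so $b^+(C)=1$. Put $X=M\cup_YC$. Then $b^+(X)\ge2$.

We use monopole Floer homology over $\mathbb F=\mathbb Z/2$. For a 4-manifold $W$ with connected boundary and $\alpha\in\mathbb F[U]\otimes\Lambda^*H_1(W)$, write $\Phi(W,\mathfrak t;\alpha)\in\widehat{HM}_\bullet(\partial W)$ for the relative invariant. We use these facts from [KM, §§3.4–3.6, 27, 39, 42].

* If $b^+(W)>0$, then $\Phi(W,\mathfrak t;\alpha)$ lies in the reduced group $HM_{\rm red}(\partial W)$.
* There is a perfect pairing $HM_{\rm red}(Y)\otimes HM_{\rm red}(-Y)\to\mathbb F$. On relative invariants of two pieces with $b^+>0$, it gives the sum of the Seiberg–Witten invariants of the union, over the spin$^c$ structures with the given restrictions.
* Cobordism maps satisfy the composition law, the blow-up formula and the surgery exact triangle.

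For a symplectic filling, $\Phi(M,\mathfrak s_\omega;1)\neq0$, because it pairs nontrivially with the contact class [Ec]. This is our only use of the symplectic structure.

**Proposition 2.1.** *There are a spin$^c$ structure $\mathfrak s$ on $X$, an integer $d\ge0$ and loops $\gamma_1,\dots,\gamma_r\subset\Sigma$ such that $SW_X(\mathfrak s)(U^d\gamma_1\cdots\gamma_r)$ is odd.*

*Proof.* By the first two facts, it suffices to show that the relative invariants of $C$ span $HM_{\rm red}(-Y)$. We use an induction in the spirit of [OS1].

Let $m_0=\Sigma^2$. For $m\ge m_0$, let $C_m$ be the plumbing obtained by changing the central weight to $m$, and let $Y_m=\partial C_m$. Deleting the central 2-handle leaves a manifold $C_\infty$, the boundary sum of the arms and $2g$ copies of $S^1\times B^3$. Put $Y_\infty=\partial C_\infty$, and let $W_m:Y_\infty\to Y_m$ be the 2-handle cobordism. The class $h$ on $W_m$ corresponding to $\Sigma_*$ has square $e+m-m_0>0$.

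Only torsion spin$^c$ structures carry Floer homology here. Indeed, $Y_\infty$ has positive scalar curvature, and $H_2(Y_m;\mathbb Q)$ is spanned by tori.

*Step 1: the relative invariants of $C_\infty$ generate $\widehat{HM}_\bullet(Y_\infty)$.* The boundary sum of the arms is negative definite and bounds a connected sum of lens spaces. Every spin$^c$ structure on this boundary has an extension attaining the correction term [OS1, Corollary 1.5]. The relative invariant of that extension is nonzero and of top degree, so it generates $\mathbb F[[U]]$. Here and below we use the graded isomorphism between Heegaard and monopole Floer homology [KLT, Ra].

After the 1-handles are attached, the Floer homology in each torsion spin$^c$ structure is free of rank one over $\mathbb F[[U]]\otimes\Lambda^*H_1(C_\infty)$. It is generated by the image of the old generator.

*Step 2: $HM_{\rm red}(Y_m)=0$ for $m\gg0$.* The attaching circle of the central handle is the connected sum of the genus $g$ Borromean knot with core circles in lens spaces. Each summand has a knot Floer complex with zero differential, and hence so does the sum. By the large surgery formula, $HF^+(Y_m)$ is a quotient of this complex in each torsion spin$^c$ structure [OS2, §§4, 5, 10]. So $U$ is surjective on $HF^+(Y_m)$, and the reduced group vanishes.

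*Step 3: comparison of $m$ and $m+1$.* Let $V_m\subset\widehat{HM}_\bullet(Y_m)$ be the sum of the images of the maps induced by $W_m$ in all spin$^c$ structures. Consider the exact triangle
$$\widehat{HM}_\bullet(Y_\infty)\longrightarrow\widehat{HM}_\bullet(Y_m)\xrightarrow{\ f\ }\widehat{HM}_\bullet(Y_{m+1})\longrightarrow\cdots$$
It gives $\ker f\subset V_m$. We claim that $f(V_m)=V_{m+1}$.

Fix a torsion spin$^c$ structure on $Y_\infty$. Its extensions over $W_m$ are labelled by $s=\langle c_1,h\rangle$, which runs through a coset of $2\mathbb Z$. Call the corresponding maps $F_{m,s}$.

The map $f$ comes from a $(-1)$-framed handle along a meridian. The composite cobordism is $W_{m+1}\#\overline{\mathbb{CP}}{}^2$, and the distinguished class on $W_{m+1}$ is $h+E$. The composition law and the blow-up formula give
$$f\circ F_{m,s}=\sum_{j\in\mathbb Z}U^{j(j+1)/2}F_{m+1,\,s+2j+1}.$$
So $f(V_m)\subset V_{m+1}$. Also $F_{m+1,s-1}+F_{m+1,s+1}$ takes values in $f(V_m)+UV_{m+1}$.

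Since $h^2>0$, the degree of $F_{m+1,s}$ tends to $+\infty$ with $|s|$. Its source is finitely generated and its target is bounded above in degree. Hence $F_{m+1,s}=0$ for $|s|\gg0$. Telescoping gives $V_{m+1}=f(V_m)+UV_{m+1}$, and Nakayama's lemma proves the claim.

*Step 4: induction.* We show that $HM_{\rm red}(Y_m)\subset V_m$ by downward induction, starting from Step 2. If $x$ is reduced, so is $f(x)$. Thus $f(x)\in V_{m+1}=f(V_m)$, and $x\in V_m+\ker f=V_m$. Take $m=m_0$ and apply Step 1. ∎

If $\chi>0$, then $Y$ is spherical and $HM_{\rm red}(Y)=0$, so no $M$ as in Theorem A exists. We therefore assume $\chi\le0$ in §§3–5.

## 3. Family invariants and blowing up

In §§3–5, the base $B$ is a point, $\mathbb{CP}^N$, or $S^{2N+1}/(\mathbb Z/p)$, and $P\to B$ is a circle bundle that extends over $M$. Gluing in $P\times_{S^1}C$ gives a smooth bundle $\mathcal X\to B$ with fibre $X$.

In the third case, take $p$ so large that $H^*(X;\mathbb Z)$ has no $p$-torsion and no automorphism of order $p$. Then in every case $\pi_1B$ acts trivially on $H^*(X;\mathbb Z)$ and on the set of spin$^c$ structures.

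Choose $x\in\Sigma$ away from the arms and the loops $\gamma_i$. This fixed point defines a section $\sigma$ of $\mathcal X$. The vertical tangent bundle along $\sigma$ is the complex bundle $T=\mathbb C\oplus\mathcal N$, where
$$S:=c_1(\mathcal N)=\pm c_1(P).$$

**Chambers.** Let $\mathcal P=\{v\in H^2(X;\mathbb R):v^2>0\}$. For any metric, the projection $\mathcal P\to H^+\setminus0$ is a homotopy equivalence. A chamber for the family is therefore a homotopy class of maps $B\to\mathcal P$. Since $b^+(X)\ge2$, the space $\mathcal P$ is connected. We always use the **constant chamber**, both for $X$ and for its blow-ups.

**The invariant.** Let $\pi:\mathcal M\to B$ be the parametrized Seiberg–Witten moduli space for $\mathfrak s$, with a generic perturbation in this chamber. As observed in [KLMM2, §4], this does not require a global spin$^c$ structure. Local choices are isomorphic, uniquely up to gauge, so the spaces of gauge equivalence classes glue.

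The space $\mathcal M$ is a closed oriented manifold. Identifications of the spin$^c$ structure at $\sigma(b)$ with the canonical spin$^c$ structure of $T_b$ form a circle bundle over $\mathcal M$. Let $U$ be its Chern class.

The holonomy of the determinant connection around the fixed loop $\gamma_i$ gives a class in $H^1(\mathcal M;\mathbb Z)$. Let $\nu$ be the product of these classes. Define the $H^*(B;\mathbb Z)$-linear map
$$\varphi_{\mathfrak s}:H^*(B;\mathbb Z)[U]\to H^*(B;\mathbb Z),\qquad \varphi_{\mathfrak s}(y)=\pi_*(y\,\nu).$$
By Proposition 2.1,
$$c:=\varphi_{\mathfrak s}(U^d)=\pm2^r\,SW_X(\mathfrak s)(U^d\gamma_1\cdots\gamma_r)\neq0\quad\text{in }H^0(B;\mathbb Z).\tag{1}$$
In the lens space case we also require $p\nmid c$.

**Lemma 3.1.** *The vertical tangent bundle has a spin$^c$ structure that restricts to $\mathfrak s$ on the fibres and to the canonical structure along $\sigma$.*

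*Proof.* Gauge classes of spin$^c$ connections with harmonic curvature form a principal torus bundle $J\to B$. Hodge projection lifts $\pi$ to a map $\mathcal M\to J$. So every Chern class $\lambda\in H^2(B;\mathbb Z)$ of $J$ satisfies $\pi^*\lambda=0$. Then $c\lambda=\varphi_{\mathfrak s}(\lambda U^d)=0$, which forces $\lambda=0$.

Thus $J$ has a section. Represent it locally by spin$^c$ structures with connection, identified with the canonical structure along $\sigma$. Such objects have no nontrivial automorphisms, so they glue. ∎

For a complex bundle $W\to B$ with Chern roots $w_i$, write $\mathrm{eu}(W)=\prod(U+w_i)$. We fix the sign of $U$ so that this is the equivariant Euler class for the scalar action.

The next lemma is a form of Liu's family blow-up formula [Liu]. We include the index calculation because the factor $\det T$ is essential below.

**Lemma 3.2.** *Blow up $\mathcal X$ along $\sigma$. For each $l\ge0$ there are family spin$^c$ structures $\mathfrak s_l^\pm$, with fibrewise first Chern class $c_1(\mathfrak s)\pm(2l+1)E$, such that*
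$$\varphi_{\mathfrak s_l^\pm}(y)=\varphi_{\mathfrak s}\big(y\cdot\mathrm{eu}(W_l^\pm)\big),$$
*where*
$$W_l^-=\bigoplus_{i<l}\mathrm{Sym}^iT^*,\qquad W_l^+=\det T\otimes\bigoplus_{i<l}\mathrm{Sym}^iT .$$

*Proof.* Near the exceptional curve, take the canonical spin$^c$ structure twisted by $\mathcal O(jE)$. Use $j=-l$ for $\mathfrak s_l^-$ and $j=l+1$ for $\mathfrak s_l^+$. This changes $c_1$ by $(2j-1)E$.

The blow-up is a fibrewise connected sum with a $\overline{\mathbb{CP}}{}^2$-bundle with structure group $U(2)$. By excision, the equivariant Dirac index of that summand is the difference of the holomorphic Euler characteristics of $\mathcal O(jE)$ and $\mathcal O$ on the blow-up of $\mathbb P(T\oplus\mathbb C)$ at the origin. We have exact sequences
$$0\to\mathcal O((j-1)E)\to\mathcal O(jE)\to\mathcal O_{\mathbb P(T)}(-j)\to0,$$
and, for $i\ge0$,
$$H^0(\mathcal O_{\mathbb P(T)}(i))=\mathrm{Sym}^iT^*,\qquad H^1(\mathcal O_{\mathbb P(T)}(-i-2))=\det T\otimes\mathrm{Sym}^iT.$$
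The second identity is Serre duality, since $K_{\mathbb P(T)}=\mathcal O(-2)\otimes\det T^*$. So the index is $-W_l^\pm$.

The families Bauer–Furuta map of a fibrewise connected sum is the smash product, over the Picard bundle, of the maps of the summands [To, Theorem 1.1]. The map of the $\overline{\mathbb{CP}}{}^2$-bundle is an equivalence on fixed points and has complex index $-W_l^\pm$. Restricting to fixed points shows that it pulls back the Thom class to $\mathrm{eu}(W_l^\pm)$ times the Thom class. The cohomological formula of [BK] recovers the family invariants from the pulled-back Thom class, and the lemma follows. ∎

Two remarks allow us to iterate. First, for $l=0$ the index is zero whatever the spin$^c$ structure along the section, so such a blow-up never changes $\varphi$. Second, all our blow-ups take place over an invariant ball around $x$. Its preimage is simply connected, so gauge transformations have logarithms there. Hence $U$ does not depend on which section in this region serves as base point.

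## 4. A vanishing theorem independent of the base

Write $e=a/q$ in lowest terms. Choose coordinates $(u,v)$ at $x$ such that $\Sigma=\{v=0\}$ and the circle rotates $v$. Resolve the invariant ideal $(u^a,v^q)$ by successive blow-ups at fixed points, beginning with $x$. Call the result $\tilde X$, with associated family $\tilde{\mathcal X}\to B$.

Let $E_1,E_2,\dots$ be the orthogonal exceptional classes, and let $m_1,m_2,\dots$ be the multiplicities of the base points. These are given by the Euclidean algorithm, so
$$m_1=\min(a,q),\qquad w:=\sum m_j=a+q-1,\qquad\sum m_j^2=aq.$$
Put
$$\zeta=q\Sigma_*-\sum m_jE_j,\qquad D=q(-\chi-e).$$
Then $\zeta^2=0$ and $E_j\cdot\zeta=m_j$.

Contract the arms of $C$ and all exceptional curves except the last. The result is the weighted blow-up of the orbifold disc bundle at $x$, with weight $q$ on $u$ and weight $a$ on $v$. The strict transform $O'$ of the zero section has one extra cone point, of order $q$. Its self-intersection is $e-a/q=0$, and its class pulls back to $\zeta/q$. Its orbifold Euler characteristic $\chi'=\chi-1+1/q\le0$ satisfies
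$$-q\chi'=D+w.\tag{2}$$

Let $Z\subset\tilde X$ be the boundary of an invariant tubular neighbourhood of $O'$. It is an orbifold circle bundle of degree zero. So it has a closed connection form $\eta$, which we normalize to have integral 1 on a regular fibre. The Poincaré dual of $\eta$ in $Z$ maps to $\pm\zeta/q$ in $H_2(\tilde X;\mathbb R)$.

Give $O'$ a constant curvature metric of area 1, and give $Z$ the invariant metric $g_{O'}+\eta^2$. Then $Z$ has volume 1 and scalar curvature $4\pi\chi'$, and $|\eta|=1$.

The next lemma adapts the adjunction argument of [KM94].

**Lemma 4.1.** *If $\mathfrak t$ is a family spin$^c$ structure on $\tilde{\mathcal X}$ with $|c_1(\mathfrak t)\cdot\zeta|>D+w$, then $\varphi_{\mathfrak t}=0$.*

*Proof.* Both $Z$ and its metric are invariant. So we can choose fibrewise metrics that contain a product neck $[0,R]\times Z$ and are independent of $R$ elsewhere. All the estimates below are uniform over the compact base $B$. Write $c_1=c_1(\mathfrak t)$.

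*The unperturbed equations have no solutions for large $R$.* Let $F$ be the determinant curvature of a solution, reducible or not. The Weitzenböck formula gives $\|F^+\|^2\le\frac18\int\mathrm{scal}^2$. Therefore
$$\|F\|^2=2\|F^+\|^2-4\pi^2c_1^2\le4\pi^2\chi'^2R+O(1).$$
On each slice of the neck,
$$\frac{2\pi}{q}\,|c_1\cdot\zeta|=\Big|\int_ZF\wedge\eta\Big|\le\|F\|_{L^2(Z)} .$$
Hence $\|F\|^2\ge4\pi^2R\,(c_1\cdot\zeta/q)^2$. By (2), the two bounds are incompatible for large $R$.

*The zero perturbation lies in the constant chamber.* Up to sign, its chamber is the map $b\mapsto c_1^+(b)\in\mathcal P$. Let $\theta$ be the harmonic form dual to $\zeta$, and let $\beta$ be any closed form representing $c_1$. Then
$$2\,c_1^+\cdot\zeta=c_1\cdot\zeta+\langle\beta,\theta\rangle_{L^2}.$$
The class of $\theta$ is represented by $\pm q\,d\rho\wedge\eta$, where $\rho$ rises from 0 to 1 along the neck. So $\|\theta\|=O(R^{-1/2})$, and $\theta$ is exact on each slice.

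Choose $\beta$ to be the pullback of a harmonic form of $Z$ on the neck, and independent of $R$ elsewhere. Harmonic and exact forms on $Z$ are orthogonal, so the neck contributes nothing to $\langle\beta,\theta\rangle$. The rest contributes $O(R^{-1/2})$. Thus $c_1^+(b)\cdot\zeta$ is nonzero and of constant sign for large $R$.

Replacing $\zeta$ by $-\zeta$ if necessary, suppose the sign is positive. Since $\zeta^2=0$, the vectors $c_1^+(b)+t\zeta$ lie in $\mathcal P$ for all $t\ge0$. For large $t$, so does the segment joining any two of them. Hence $b\mapsto c_1^+(b)$ is null-homotopic in $\mathcal P$.

The invariant in the constant chamber is therefore computed by an empty moduli space. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Use $\mathfrak s_l^\pm$ at the first blow-up. At each later blow-up use the structure with $l=0$ and the same sign. This gives family spin$^c$ structures $\mathfrak t_l^\pm$ on $\tilde{\mathcal X}$. With $t=q\,c_1(\mathfrak s)\cdot\Sigma_*$, they satisfy
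$$c_1(\mathfrak t_l^\pm)\cdot\zeta=t\pm(2lm_1+w).\tag{3}$$
The Chern roots of $T$ are $0$ and $S$. So Lemma 3.2 gives $\varphi_{\mathfrak t_l^\pm}(y)=\varphi_{\mathfrak s}(yA_l^\pm)$, where
$$A_l^-=\prod_{j=0}^{l-1}(U-jS)^{l-j},\qquad A_l^+=\prod_{j=0}^{l-1}\big(U+(j+1)S\big)^{l-j}.$$

First take $B$ to be a point and $l=0$. Both invariants are nonzero by (1). Lemma 4.1 and (3) then give $|t|\le D$. In particular $D\ge0$, that is, $e\le-\chi$.

Now put
$$l_\pm=1+\Big\lfloor\frac{D\mp t}{2m_1}\Big\rfloor\ge1 .$$
By (3) and Lemma 4.1, over each of our bases $B$ the map $\varphi_{\mathfrak s}$ vanishes on the ideal generated by $A^+_{l_+}$ and $A^-_{l_-}$.

We have $D/m_1=(-\chi-e)/\min(e,1)$, so $l_++l_-\le k+1$. By convexity, the degrees $n_\pm=l_\pm(l_\pm+1)/2$ of the two polynomials satisfy $n_++n_-\le N+1$.

The binary forms $A^+_{l_+}$ and $A^-_{l_-}$ have no common factor. By Sylvester's resultant, their ideal in $\mathbb Q[U,S]$ contains every form of degree $n_++n_--1$. So their ideal in $\mathbb Z[U,S]$ contains $c'S^N$ for some integer $c'\neq0$ that does not depend on $B$. Applying $\varphi_{\mathfrak s}$ to $c'S^NU^d$ gives
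$$c\,c'\,S^N=0\quad\text{in }H^{2N}(B;\mathbb Z).$$
For $B=\mathbb{CP}^N$, this forces $P$ to be trivial. For $P_p$ over the lens space, $S^N$ generates $H^{2N}(B;\mathbb Z)=\mathbb Z/p$, so the equation fails when $p\nmid cc'$. ∎

**Proof of Theorem B.** Suppose $\tau_M^m=1$ with $m\ne0$. Then the circle bundle of degree $m$ over $\mathbb{CP}^1$ extends over $M$. Under the hypothesis of part 1 we have $N=1$, which contradicts Theorem A.

For part 2, suppose $f:\mathbb{CP}^j\to B\mathcal G$, with $j\ge1$, induces a nontrivial circle bundle. Define
$$\tau_j\in\pi_{2j+1}B\mathcal G=\pi_{2j}\mathrm{Diff}(M,\partial)$$
to be the obstruction to extending $f$ over $\mathbb{CP}^{j+1}$. It depends on the choices made at earlier stages.

Precomposing $f$ with $[z_i]\mapsto[z_i^m]$ multiplies $\tau_j$ by $m^{j+1}$ and keeps the circle bundle nontrivial. So if $\tau_j$ has finite order, we can continue to $\mathbb{CP}^{j+1}$. By Theorem A, the process cannot reach $\mathbb{CP}^N$, whatever choices are made. ∎

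## 6. Singularities of geometric genus one

We need the rational Euler class version of the families Frøyshov inequality of Konno and Taniguchi [KT]. In this section $Y$ need not be Seifert. Write $\delta=d/2$ for the Frøyshov invariant with rational coefficients [LM, KLT, Ra].

**Lemma 6.1.** *Let $M$ be simply connected and spin, with $b^+(M)=2$ and boundary a rational homology sphere $Y$. Suppose that some $\mathrm{Diff}(M,\partial)$-bundle over a closed oriented surface $B$ has $H^+$ orientable with nonzero Euler number. Then $-\sigma(M)/8\le\delta(Y,\mathfrak s)$, where $\mathfrak s$ is the induced spin structure.*

*Proof.* A diffeomorphism fixing the boundary has a unique spin lift that is the identity over the boundary. So the bundle has a family spin structure that is trivial on the boundary.

The families relative Bauer–Furuta map [KT, §§2.3, 3.1] is a fibrewise $S^1$-map
$$S^{V_0\oplus W_0}\to S^{V_1\oplus W_1}\wedge I.$$
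Here the $V_i$ are real bundles with trivial action, the $W_i$ are complex bundles, and $I$ is a Conley index with $I^{S^1}\simeq S^s$. On fixed points, the map is induced by a linear injection with cokernel $H^+$.

Let $j$ be least such that $U^j$ times the generator of $\tilde H^s(I^{S^1};\mathbb Q)$ extends to a class in $\tilde H^*_{S^1}(I;\mathbb Q)$. By the definition of $\delta$,
$$\operatorname{rk}W_0-\operatorname{rk}W_1-j=-\sigma(M)/8-\delta(Y,\mathfrak s).$$
Pull back the product of this class with the Thom class, and restrict to fixed points. We obtain $y\in H^*(B;\mathbb Q)[U]$ with
$$y\cdot\mathrm{eu}(W_0)=e(H^+)\,\mathrm{eu}(W_1)\,U^j=e(H^+)\,U^{\operatorname{rk}W_1+j}\ne0 .$$
Since $\mathrm{eu}(W_0)$ is monic in $U$, this gives $\operatorname{rk}W_0\le\operatorname{rk}W_1+j$. ∎

**Proof of Theorem C.** Let $f$ define the singularity, with Milnor fibre $M$, link $Y$ and monodromy $\psi$. Suppose $\psi^n=1$ with $n\ge1$. We construct a bundle that violates Lemma 6.1. The idea of studying $H^+$ over the base of a Lefschetz fibration appears, mod 2, in [KLMM3]. Standard facts about Milnor fibres and periods are in [AGV].

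*Step 1: numerical invariants.* The variation $\mathrm{var}(\psi):H_2(M,Y)\to H_2(M)$ is an isomorphism, and
$$0=\mathrm{var}(\psi^n)=(1+\psi_*+\dots+\psi_*^{n-1})\,\mathrm{var}(\psi).$$
So $1$ is not an eigenvalue of $\psi_*$, and $Y$ is a rational homology sphere.

Let $K$ be the canonical cycle of a good resolution with $s$ exceptional curves. Durfee's formulas [Du] give
$$b^+(M)=2p_g=2,\qquad -\sigma(M)=8p_g+K^2+s .$$
A singularity with $p_g=1$ is elliptic. For such a singularity, Némethi's formula [Ne, §§6, 8] gives $d(Y,\mathfrak s_{\rm can})=(K^2+s)/4$. The spin structure of $M$ induces $\mathfrak s_{\rm can}$, so
$$-\sigma(M)/8=\delta(Y,\mathfrak s_{\rm can})+1.\tag{4}$$

*Step 2: positivity of periods.* For a small linear form $\lambda$ and small $t\in\mathbb C$, let $M_{\lambda,t}$ be the fibre $\{f+\lambda=t\}$ in a fixed Milnor ball. Let $\omega=dx\,dy\,dz/d(f+\lambda)$ be its Gelfand–Leray form. On a smooth fibre, put $\Omega=[\omega]\in H^2(M_{\lambda,t};\mathbb C)$.

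The boundary values of $\omega$ are exact and vary smoothly for all $(\lambda,t)$ near $0$. So they have uniformly bounded primitives, and Stokes' theorem gives
$$\Omega\cdot\Omega=O(1),\qquad\Omega\cdot\bar\Omega=\int_{M_{\lambda,t}}\omega\wedge\bar\omega+O(1).$$
Since $p_g>0$, the form $\omega$ is not square integrable on the central fibre [La]. By Fatou's lemma, $\Omega\cdot\bar\Omega\to\infty$ as $(\lambda,t)\to0$. After shrinking the parameter ball, we have
$$\Omega\cdot\bar\Omega\ge|\Omega\cdot\Omega|+1\tag{5}$$
on every smooth fibre. Thus $\mathrm{Re}(z\Omega)$ lies in the positive cone $\mathcal P\simeq S^1$ for every $z\in\mathbb C^*$.

*Step 3: winding around the Milnor circle.* Take $\lambda=0$ and $t=u^n$. Then $\Omega(u)$ is a single-valued holomorphic function on a punctured disc, with values in $H^2(M;\mathbb C)$.

Choose an orthonormal basis $e_1,e_2$ of a positive plane, and put $g_\pm=\Omega\cdot(e_1\pm ie_2)$. Identify this plane with $\mathbb C$. The projection of $\mathrm{Re}(z\Omega)$ to it is $(zg_++\overline{zg_-})/2$. This never vanishes, so $|g_+|\ne|g_-|$. After possibly changing the sign of $e_2$, we have $|g_+|>|g_-|$ throughout.

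The winding number of $\mathrm{Re}\,\Omega$ in $\mathcal P$ is then that of $g_+$. The orthogonal complement of the plane is negative definite, so $|g_+|^2\ge\Omega\cdot\bar\Omega$, which tends to infinity as $u\to0$. Thus $g_+$ has a pole at $0$ and no zeros. The winding number is therefore nonzero.

*Step 4: the bundle.* Fix a small disc $\Delta$ in the $t$-plane. Choose a much smaller generic $\lambda$, so that $f+\lambda$ has $\mu$ nondegenerate critical points with distinct values in $\Delta$. Since $\mu\ge3$, there is a finite branched cover $B\to\mathbb C\cup\{\infty\}$ with local degree 2 over each critical value, local degree $n$ over $\infty$, and no other branching.

Pull back the Milnor family to the part of $B$ lying over $\Delta$ minus small discs around the critical values. The boundary monodromies are conjugates of $\psi^{\pm n}$ and squares of Dehn twists in vanishing spheres. The latter are smoothly isotopic to the identity with compact support [Se]. So the family extends to a $\mathrm{Diff}(M,\partial)$-bundle over $B$.

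The homological monodromy is generated by reflections in negative vectors, so it preserves the orientation of $H^+$. Up to sign, the Euler number of $H^+$ is the sum of the winding numbers of $\mathrm{Re}\,\Omega$ around the missing discs.

Near a critical value $t_i$, the periods are holomorphic functions of $\sqrt{t-t_i}$. So $\mathrm{Re}\,\Omega$ extends across the corresponding discs, and by (5) it remains in $\mathcal P$. These discs contribute zero. By Step 3, the discs over $\infty$ all contribute the same nonzero number.

The Euler number is therefore nonzero, and Lemma 6.1 contradicts (4). ∎

## 7. The reduction (I) fails

**Proof of Proposition D.** Let $M_0$ be the resolved disc bundle of $L$, with its circle action. Put $M=M_0\#T^4$, taking the sum at a fixed point. The action on $M_0$ minus a ball gives an isotopy from $\tau_M$ to a twist along the neck $S^3$ by a loop in $SO(4)$. Hence $\tau_M^2=1$.

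Suppose that $P_p$ extends over $M$. Gluing in the cap gives a bundle $\mathcal X\to B(\mathbb Z/p)$ with fibre $X=(M_0\cup C)\#T^4$. As in §3, it has a section with normal bundle $\mathbb C\oplus\mathcal N$. Take $p$ odd and so large that $H^*(X;\mathbb Z)$ has no $p$-torsion and the monodromy acts trivially on it.

Write $\mathsf P^1$ for the first Steenrod power. The Thom class $\theta\in H^4(\mathcal X;\mathbb Z)$ of the section satisfies
$$\theta^2=0,\qquad \mathsf P^1\theta=S^{p-1}\theta .$$
Because there is a section, the four classes in $H^1(X;\mathbb Z)$ coming from $T^4$ extend over $\mathcal X$. Let $u$ be the product of the extensions, ordered so that $u$ integrates to 1 on the fibre. Since $u$ is a product of classes of degree one,
$$u^2=0,\qquad \mathsf P^1u=0 .$$

Put $v=\theta-u$. We claim that $v$ is divisible by $S$. It vanishes on $X$, which up to homotopy is a $p$-fold cover of $\mathcal X$. So $pv=0$ by transfer. The circle bundle over $\mathcal X$ with Euler class $S$ is homotopy equivalent to the mapping torus of the monodromy. By the Wang sequence, its cohomology has no $p$-torsion. So $v$ pulls back to zero there, and the Gysin sequence gives $v=S\kappa$ with $\kappa\in H^2(\mathcal X;\mathbb Z)$.

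Now work mod $p$. We have $\mathsf P^1v=S^p\kappa+S\kappa^p$ and $v^p=\theta^p-u^p=0$. Therefore
$$S^{p-1}\,\mathsf P^1v=S^{2p-2}v+v^p=S^{2p-2}(\theta-u).$$
On the other hand, $\mathsf P^1v=\mathsf P^1\theta=S^{p-1}\theta$. Comparing gives $S^{2p-2}u=0$. Integrating over the fibre gives $S^{2p-2}=0$ in $H^*(B(\mathbb Z/p);\mathbb F_p)$, which is false. ∎

The gap can be located in §3 of the arXiv version of [KPT]. There an isotopy $H_t$ from the twist to the identity is used to build the bundle over the 3-skeleton of $B(\mathbb Z/p)$, and the higher simplices are said to glue in the same way. Over a 4-simplex, however, the two-parameter family $H_sH_t$ appears. It gives an obstruction in $\pi_2\mathrm{Diff}(M,\partial)$ that the argument does not address.
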